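\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{cite}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\begin{center}
{\Large\bf Quark-lepton sum rules for $CP$ violation\\[2mm]
in a Pati-Salam Nelson-Barr model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}

\noindent
{\Large\bf Abstract}\\
If leptons are the fourth color and $CP$ is broken spontaneously, the CKM and
PMNS phases can have one origin. We construct a renormalizable Pati-Salam model
in which this common origin has a testable consequence. A single vector-like
quartet enforces $\bar\theta=0$ at tree level without an axion, and it also
removes the wrong mass relations of all three generations. We prove by explicit
construction that the observed masses and mixings can be reproduced. For
arbitrary Yukawa couplings, three tree-level sum rules connect the PMNS matrix
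with the CKM matrix and the charged fermion masses. They require leptonic $CP$
violation to be nonzero but small. The Dirac phase must lie within about
$10^\circ$ of $0$ or $\pi$ for a unification scale of $10^{12}$~GeV, and within
about $14^\circ$ for $10^{16}$~GeV.

\newpage
\section{Introduction}
The standard model (SM) describes $CP$ violation by parameters which it does not
relate to each other. The CKM phase is of order one, while
$\bar\theta=\theta_{\rm QCD}+\arg\det({\cal M}_u{\cal M}_d)$ is smaller than
$10^{-10}$. The phases of the PMNS matrix are a third, independent input.
The Nelson-Barr (NB) mechanism \cite{nb} accounts for the first two facts.
There $CP$ is broken spontaneously, and its phase reaches the quarks only through
a mixing with vector-like fermions which leaves the determinant real. The minimal
version is due to Bento, Branco and Parada (BBP) \cite{bbp}. The same phase can
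be transmitted to leptons \cite{bpr,vll}, or they can be shielded from it
\cite{kuch}. As long as the lepton couplings are independent of the quark
couplings, the size of the transmitted effect is arbitrary.

Pati-Salam unification \cite{ps} removes this independence.
Suematsu \cite{sue} embedded the BBP structure in
$SU(4)\times SU(2)\times U(1)_X$ and obtained both phases from one vacuum
expectation value (VEV). That model does not reproduce the masses of the down
type quarks and charged leptons, and it uses an axion for $\bar\theta$.
Murgui \cite{mur} recently gave an axionless model with a sextet fermion, which
corrects the mass relations of the two heavier generations. Since only quarks mix
with the sextet, the down quark mass needs a nonrenormalizable operator and the
charged lepton mass matrix stays real. Outside the Pati-Salam framework, the two
phases have been correlated in a two Higgs doublet model with a flavor symmetry
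\cite{alves} and in an $E_6$ model \cite{e6}. The latter obtains a Dirac phase
near $157^\circ$ from a numerical fit. It has three vector-like families, and its
NB texture is imposed through conditions on the VEVs.

In this paper we give a renormalizable Pati-Salam model in which the NB texture
follows from symmetry and all three generations are realistic. Two of its
ingredients are known. Vector-like matter coupled to an adjoint scalar can repair
unified mass relations \cite{bbt}, and a relative phase between singlet and
adjoint VEVs is used in \cite{e6}. Our new observation is that, with only one
vector-like multiplet, the {\it inverse} squared mass matrices of quarks and
leptons have imaginary parts in a ratio fixed by group theory. This gives sum
rules and a bound on the leptonic phases, with no assumption on the flavor
structure. We are not aware of such relations in earlier work.

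Section 2 defines the model, derives the sum rules and exhibits the required
vacuum. Section 3 treats the leptonic phases, the fermion spectrum and the
corrections to $\bar\theta$. We summarize in section 4. The proof that realistic
parameters exist is in the Appendix.

\section{Origin of $CP$ violation and of the mass splitting}
\subsection{A renormalizable Pati-Salam model}
The gauge group is $SU(4)\times SU(2)\times U(1)_X\times U(1)_F$.
The fermions are
\begin{eqnarray}
&&f_{L_i}~(4,2,0,0),\quad h_{R_i}~(4,1,1/2,0),\quad k_{R_i}~(4,1,-1/2,0),
\nonumber\\
&&\chi_{L_i}~(1,1,0,0),\quad F_{L,R}~(4,1,-1/2,1),
\end{eqnarray}
with $i=1,2,3$. Their components are $f_L=(q_L,\ell_L)$, $h_R=(u_R,N_R)$,
$k_R=(d_R,e_R)$ and $F=(D,E)$. Only the vector-like quartet $F$ has a $U(1)_F$
charge, so this symmetry is free of anomalies.\footnote{Gauged $U(1)$ symmetries
have been used to protect the NB texture in \cite{gauged}. We neglect kinetic
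mixing.} The scalars are
\begin{equation}
\phi~(1,2,-1/2,0),\quad \Phi~(4,1,1/2,0),\quad S~(1,1,0,1),\quad
\Sigma~(15,1,0,1),\quad \Omega~(15,1,0,0),
\end{equation}
where $\Omega$ is hermitian. We impose $CP$, so that all couplings are real, and
a $Z_2$ under which only $F_R$ and $\Omega$ are odd. The complete set of
renormalizable Yukawa and mass terms is
\begin{eqnarray}
-{\cal L}_y&=&y^h_{ij}\bar f_{L_i}\phi h_{R_j}
+y^k_{ij}\bar f_{L_i}\tilde\phi k_{R_j}
+\bar F_L(y^S_iS+y^\Sigma_i\Sigma)k_{R_i}+y^\Omega\bar F_L\Omega F_R\nonumber\\
&+&y^\chi_{ij}\bar\chi_{L_i}\Phi^\dagger h_{R_j}
+\frac12\mu^\chi_{ij}\bar\chi^c_{L_i}\chi_{L_j}+{\rm h.c.}
\label{yuk}
\end{eqnarray}
With $T={\rm diag}(1,1,1,-3)$, we consider the vacuum
\begin{equation}
\langle\Phi\rangle=(0,0,0,\Lambda)^T,\quad \langle S\rangle=v_S,\quad
\langle\Sigma\rangle=v_\Sigma e^{-i\rho}T,\quad \langle\Omega\rangle=v_\Omega T,
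\label{vev}
\end{equation}
which leaves the SM group with hypercharge $X+T/6$. The VEVs of $\Phi$, $S$ and
$\phi$ are made real by gauge transformations, and $v_\Omega$ is real by
hermiticity. Thus $\rho$ is the only phase in the model.

\subsection{Charged fermion masses and the CKM phase}
The up type mass matrix $m^h=y^h\langle\phi\rangle$ is real, and we work in the
real basis where it is diagonal. For $f=d,e$ the mass matrices are
\begin{equation}
{\cal M}_f=\begin{pmatrix}m&0\\ {\cal F}^f&\mu_f\end{pmatrix},\qquad
m=y^k\langle\tilde\phi\rangle,
\label{mass}
\end{equation}
where ${\cal F}^f$ is a row vector and
\begin{equation}
\begin{array}{ll}
{\cal F}^d=v_Sy^S+v_\Sigma e^{-i\rho}y^\Sigma,\qquad &\mu_d=y^\Omega v_\Omega,\\
{\cal F}^e=v_Sy^S-3v_\Sigma e^{-i\rho}y^\Sigma,&\mu_e=-3y^\Omega v_\Omega .
\end{array}
\end{equation}
Since $\det{\cal M}_d=\mu_d\det m$ is real, $\bar\theta$ is $0$ or $\pi$ at tree
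level. We choose the signs of the real parameters so that it is $0$.

The heavy fermions have masses $M_f^2=\mu_f^2+{\cal F}^f{\cal F}^{f\dagger}$.
Up to relative corrections of $O(m^2/M_f^2)$, which we neglect throughout, the
squared mass matrix of the light left-handed fermions is \cite{bbp}
\begin{equation}
H^f=m\left(1-\frac{{\cal F}^{f\dagger}{\cal F}^f}{M_f^2}\right)m^T .
\end{equation}
Its inverse $K^f$ is simpler. Using
$(1-{\cal F}^\dagger{\cal F}/M^2)^{-1}=1+{\cal F}^\dagger{\cal F}/\mu^2$, we find
\begin{equation}
K^f=G+\alpha_f\alpha_f^\dagger,\qquad
\alpha_d=p+e^{i\rho}\tilde p,\qquad \alpha_e=-\frac13p+e^{i\rho}\tilde p .
\label{inv}
\end{equation}
Here $G=(mm^T)^{-1}$, $p=(v_S/\mu_d)(y^Sm^{-1})^T$ and
$\tilde p=(v_\Sigma/\mu_d)(y^\Sigma m^{-1})^T$ are real and otherwise arbitrary.

Eq.~(\ref{inv}) shows why both $S$ and $\Sigma$ are needed. If $\alpha_e$ were
parallel to $\alpha_d$, or if only the quarks mixed, $K^e-K^d$ would be
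semidefinite. All three charged leptons would then be heavier, or all lighter,
than their quark partners. This contradicts $m_e<m_d$ and $m_\mu>m_s$.
Two independent vectors $p$ and $\tilde p$ are also what is needed for a CKM
phase.

The imaginary part of $K^d$ is $\sin\rho\,(\tilde pp^T-p\tilde p^T)$. Define the
real vector $n=\sin\rho~p\times\tilde p$. It is nonzero because the CKM matrix
violates $CP$, and it is orthogonal to both $\alpha_d$ and $\alpha_e$. Hence
\begin{equation}
\im K^d_{ij}=-\epsilon_{ijk}n_k,\qquad \im K^e=-\frac13\im K^d,\qquad
K^en=K^dn .
\label{key}
\end{equation}
These relations hold at the scale $\Lambda$ for any Yukawa
couplings.\footnote{The factor $-1/3$ is $-3\mu_d^2/\mu_e^2$. It would be $-3$
if $\Omega$ were an $SU(4)$ singlet. It is unchanged if $\Omega$ is made complex
and given a Peccei-Quinn charge, as the corresponding scalar is in \cite{sue}.}

\subsection{Neutrino masses and sum rules for the PMNS matrix}
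The singlets $\chi_L$ give an inverse seesaw \cite{iss}, as in \cite{fw}. With
$M_N=y^\chi\Lambda$, the light neutrino mass matrix is
\begin{equation}
m_\nu=m^hM_N^{-1}\mu^\chi(m^hM_N^{-1})^T .
\end{equation}
It is real, and any real symmetric matrix can be obtained. For example,
$M_N=10^7m^h$ gives $m_\nu=10^{-14}\mu^\chi$, so that $\mu^\chi$ is of TeV size.
The unified relation between the up type and neutrino Yukawa couplings is kept.

Let $z_i$ be the orthonormal eigenvectors of $K^d$ $(i=d,s,b)$ and of $K^e$
$(i=e,\mu,\tau)$, with eigenvalues $x_i=1/m_i^2$. Let $o_a$ $(a=1,2,3)$ be the
real eigenvectors of $m_\nu$, whose eigenvalues may have either sign. The PMNS
matrix is $U_{ia}=z_i^\dagger o_a$. We write it as
\begin{equation}
U=P\,U_{\rm PDG}(\theta_{12},\theta_{13},\theta_{23},\delta)\,
{\rm diag}(e^{i\varphi_1},e^{i\varphi_2},1),
\label{pmns}
\end{equation}
where $P$ is a diagonal phase matrix and $U_{\rm PDG}$ is the standard
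parametrization. The Majorana phases are $2\varphi_{1,2}$ modulo $\pi$.

In each sector we define the symmetric unitary matrix $W_{ij}=z_i^Tz_j$. Its
moduli are
\begin{equation}
|W_{ij}|=\Big|\sum_{a=u,c,t}e^{2i\beta_a}V_{ai}V_{aj}\Big|~~({\rm quarks}),
\qquad
|W_{ij}|=\Big|\sum_{a=1}^3U_{ia}U_{ja}\Big|~~({\rm leptons}).
\label{wdef}
\end{equation}
Here $V$ is the CKM matrix in a fixed convention. The two relative phases among
the $\beta_a$ are invisible in the SM, but they are physical in NB models
\cite{cn}. For $(i,j,k)$ a permutation of the three flavors of one sector, we set
\begin{equation}
N_i=(x_j-x_k)^2|W_{jk}|^2 .
\end{equation}
Then the following sum rules hold:
\begin{equation}
\sum_{i=e,\mu,\tau}x_i^rN_i=\frac19\sum_{i=d,s,b}x_i^rN_i ,\qquad r=0,1,2.
\label{sum}
\end{equation}

To prove them, we evaluate $z_j^T(K^d-K^{dT})z_k$ in two ways. The eigenvalue
equations give $(x_k-x_j)W_{jk}$. The first relation in (\ref{key}) gives
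$-2i\,n\cdot(z_j\times z_k)$, and $z_j\times z_k$ equals $z_i^\ast$ up to a
phase. For leptons $n$ is replaced by $-n/3$. Therefore
\begin{equation}
N_i=4|z_i^\dagger n|^2~~({\rm quarks}),\qquad
N_i=\frac49|z_i^\dagger n|^2~~({\rm leptons}).
\label{weight}
\end{equation}
The two sides of (\ref{sum}) are thus $\frac49n^T(K^e)^rn$ and
$\frac49n^T(K^d)^rn$. They agree for $r=0,1,2$ because $K^en=K^dn$ and both
matrices are hermitian.

The sum rules can be solved for the lepton sector:
\begin{equation}
N_e=\frac19\sum_{i=d,s,b}\frac{(x_i-x_\mu)(x_i-x_\tau)}{(x_e-x_\mu)(x_e-x_\tau)}N_i ,
\label{sol}
\end{equation}
and similarly for $N_\mu$ and $N_\tau$. They give three equations for $\delta$,
$\varphi_1$ and $\varphi_2$, in which the only unmeasured inputs are the two
quark phases.

\subsection{Spontaneous $CP$ violation}
We next show that (\ref{vev}) is the global minimum of an allowed potential, with
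any desired value of $\rho$. For a traceless matrix $A$, define
\begin{equation}
I(A)=\frac34\tr(A^\dagger A)\,\Phi^\dagger\Phi
-\frac12\Phi^\dagger\{A,A^\dagger\}\Phi .
\end{equation}
Rotate $\Phi$ to its fourth component. For hermitian $A$, one finds
$I=\Phi^\dagger\Phi\,(\frac34\tr A_0^2+\frac12\sum_{a\le3}|A_{a4}|^2)$, where
$A_0$ is the traceless part of the upper $3\times3$ block. For general $A$, the
hermitian and antihermitian parts contribute separately. So $I(A)\ge0$, and for
$\Phi\ne0$ it vanishes only if $A\propto T$. Now take
\begin{eqnarray}
V&=&\lambda_1(\Phi^\dagger\Phi-\Lambda^2)^2+\lambda_2(S^\ast S-v_S^2)^2
+\lambda_3(\tr\Sigma^\dagger\Sigma-12v_\Sigma^2)^2\nonumber\\
&+&\lambda_4(\tr\Omega^2-12v_\Omega^2)^2+\lambda_5(\phi^\dagger\phi-v_\phi^2)^2
+\lambda_6I(\Omega)+\lambda_7I(\Sigma)\nonumber\\
&+&\lambda_8\tr\left[S^\ast\Sigma+S\Sigma^\dagger
-\xi(\Phi^\dagger\Phi\,{\bf 1}-4\Phi\Phi^\dagger)\right]^2,
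\end{eqnarray}
with all $\lambda_i>0$ and $\xi$ real. This potential is renormalizable,
invariant and nonnegative. Its first seven terms vanish exactly on the gauge
orbits of (\ref{vev}), with either sign of $v_\Omega$. The last one then vanishes
for
\begin{equation}
\cos\rho=\frac{\xi\Lambda^2}{2v_Sv_\Sigma}.
\end{equation}
For $\sin\rho\ne0$ the Hessian is positive in all directions transverse to the
gauge orbit. Sufficiently small values of the other allowed couplings therefore
only shift the parameters in (\ref{vev}).

\section{Phenomenology}
\subsection{Leptonic $CP$ phases}
The unknown phases $\beta_a$ can be eliminated by an inequality. From
(\ref{wdef}) we have $|W_{dd}|\ge2|V_{ud}|^2-1$ and $|W_{bb}|\ge2|V_{tb}|^2-1$.
Thus $1-|W_{dd}|^2\le\varepsilon_d^2$ and $1-|W_{bb}|^2\le\varepsilon_b^2$, where
\begin{equation}
\varepsilon_d=2|V_{ud}|\sqrt{1-|V_{ud}|^2},\qquad
\varepsilon_b=2|V_{tb}|\sqrt{1-|V_{tb}|^2}.
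\end{equation}
By unitarity of $W$, the sum rule with $r=0$ gives
\begin{equation}
(x_e-x_\mu)^2(1-|W_{ee}|^2)\le N_\mu+N_\tau
\le\frac19(x_d^2\varepsilon_d^2+x_s^2\varepsilon_b^2).
\end{equation}
For $r=2$ we use $x_i^2N_i=(x_ix_jx_k)^2(m_j^2-m_k^2)^2|W_{jk}|^2$ and obtain
\begin{equation}
(m_\tau^2-m_\mu^2)^2(1-|W_{\tau\tau}|^2)\le
\frac{R^4}{9}(m_b^4\varepsilon_b^2+m_s^4\varepsilon_d^2),\qquad
R\equiv\frac{m_em_\mu m_\tau}{m_dm_sm_b}.
\end{equation}
Hence $1-|W_{ee}|^2\le\varepsilon_e^2$ and
$1-|W_{\tau\tau}|^2\le\varepsilon_\tau^2$, with
\begin{equation}
\varepsilon_e=\frac{m_e^2}{3m_d^2}\,
\frac{\sqrt{\varepsilon_d^2+\varepsilon_b^2m_d^4/m_s^4}}{1-m_e^2/m_\mu^2},\qquad
\varepsilon_\tau=\frac{m_e^2m_\mu^2}{3m_d^2m_s^2}\,
\frac{\sqrt{\varepsilon_b^2+\varepsilon_d^2m_s^4/m_b^4}}{1-m_\mu^2/m_\tau^2}.
\label{eps}
\end{equation}

To convert these into bounds on the phases, we introduce for each charged lepton
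the real vector
$j_i=2\im(U_{i2}U_{i3}^\ast,~U_{i3}U_{i1}^\ast,~U_{i1}U_{i2}^\ast)$.
It is $-i$ times the cross product of the $i$-th row of $U$ with its conjugate,
so that $j_i\cdot j_k=\delta_{ik}-|W_{ik}|^2$. In particular,
$|j_e|\le\varepsilon_e$, $|j_\tau|\le\varepsilon_\tau$ and $j_e\cdot j_\tau\le0$.
Let $\perp$ denote the first two components, and let $s_{ab}=\sin\theta_{ab}$,
$c_{ab}=\cos\theta_{ab}$. Inserting (\ref{pmns}), we find
\begin{eqnarray}
|j_e|_\perp^2&=&\sin^22\theta_{13}
\left[c_{12}^2\sin^2(\varphi_1+\delta)+s_{12}^2\sin^2(\varphi_2+\delta)\right],
\nonumber\\
(j_e)_3^2&=&c_{13}^4\sin^22\theta_{12}\sin^2(\varphi_1-\varphi_2),\label{jj}\\
|j_\tau+c_{23}^2j_e|_\perp^2&=&c_{13}^2\sin^22\theta_{23}
\left[s_{12}^2\sin^2\varphi_1+c_{12}^2\sin^2\varphi_2\right].\nonumber
\end{eqnarray}
Each square bracket is a weighted average, so it bounds at least one of its two
sines. Write $\|\cdot\|$ for the distance to the nearest multiple of $\pi$. The
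first line bounds $\|\varphi_a+\delta\|$ for some $a$, the second bounds
$\|\varphi_1-\varphi_2\|$, and the third bounds $\|\varphi_b\|$ for some $b$.
The sum of these three is at least $\|\delta\|$. We combine the first two by
$\arcsin u+\arcsin v\le\arcsin(u+v)$ and the Cauchy-Schwarz inequality. The
result is
\begin{equation}
\|\delta\|\le
\arcsin\left(\varepsilon_e\sqrt{\frac1{\sin^22\theta_{13}}
+\frac1{c_{13}^4\sin^22\theta_{12}}}\right)
+\arcsin\frac{\sqrt{\varepsilon_\tau^2+c_{23}^4\varepsilon_e^2}}
{c_{13}\sin2\theta_{23}} .
\label{bound}
\end{equation}
The measured angles \cite{fit,cap} lie in the ranges
\begin{equation}
0.27\le s_{12}^2\le0.35,\qquad 0.020\le s_{13}^2\le0.024,\qquad
0.40\le s_{23}^2\le0.60 .
\label{angles}
\end{equation}
There, the arguments of the two arcsines are at most $3.76\,\varepsilon_e$ and
$1.04(\varepsilon_\tau^2+0.36\,\varepsilon_e^2)^{1/2}$.

We evaluate (\ref{eps}) with the running parameters of the SM \cite{hz,ahs,hmm}.
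Up to $10^{16}$~GeV they give $\varepsilon_d<0.44$ and $\varepsilon_b<0.10$.
The double ratio $m_\mu m_d/(m_sm_e)=10.58$ is practically scale independent
\cite{ahs}, so the bounds depend on $\Lambda$ only through $m_\mu/m_s$. They are
listed in Table 1. The extra fields modify the running and add threshold effects,
which we have not computed and expect at the level of a few percent. A shift of
$m_\mu/m_s$ by $3\%$ changes the bound on $\delta$ by about $10\%$.

\begin{table}[t]
\begin{center}
\begin{tabular}{cc|cccc}\hline
$\Lambda$ [GeV]&$m_\mu/m_s$&$\varepsilon_e$&$\varepsilon_\tau$&
$\|\delta\|$&$\|\varphi_1-\varphi_2\|$\\ \hline
$10^9$&3.6&0.0170&0.051&$6.8^\circ$&$1.2^\circ$\\
$10^{12}$&4.1&0.0221&0.085&$9.9^\circ$&$1.5^\circ$\\
$10^{16}$&4.6&0.0278&0.134&$14.1^\circ$&$1.9^\circ$\\ \hline
\end{tabular}
\end{center}
{\footnotesize{\bf Table 1}~ Tree-level upper bounds on leptonic $CP$ violation.
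They hold for all Yukawa couplings which reproduce the charged fermion masses
and the mixing angles, and for either neutrino mass ordering.}
\end{table}

The second and third lines of (\ref{jj}) also give
$\|\varphi_{1,2}\|\le10^\circ$ for all entries of the table. Still, $CP$ cannot
be conserved in the lepton sector. Conservation would require $\delta$ and
$2\varphi_{1,2}$ to be multiples of $\pi$. The bounds would then force
$\|\varphi_{1,2}\|=0$ and make $W$ diagonal. This contradicts (\ref{weight}),
since $n\ne0$.

A recent global fit \cite{fit} finds the best fit $\delta=1.08\pi$ for the normal
ordering, close to the predicted region. For the inverted ordering it disfavors
$CP$ conservation at more than $4.3\sigma$. The model thus points to the normal
ordering, which the data also prefer \cite{cap}. A measurement of nearly maximal
$CP$ violation at DUNE or Hyper-Kamiokande would exclude it.

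\subsection{Quark and lepton masses}
The relations (\ref{key}) are restrictive, so we must show that they are
compatible with the observed spectrum. Suppose that the CKM matrix violates $CP$
and that, at the scale $\Lambda$,
\begin{eqnarray}
&&10\le m_\mu^2/m_s^2\le30,\quad m_d\ge2m_e,\quad m_s\ge17m_d,\quad
m_b\ge8m_\mu,\quad m_\tau\ge16m_\mu,\nonumber\\
&&m_dm_s\le0.95\,m_em_\mu,\quad 1\le R\le6,\quad
\tan^2\theta^q_{12}\le0.06,\quad \sin\theta^q_{13}\le0.005,
\label{box}
\end{eqnarray}
where $\theta^q_{ab}$ are the CKM angles. Then there exist real $m$, $p$,
$\tilde p$ and $\rho$ for which (\ref{inv}) reproduces the six masses and the
whole CKM matrix exactly, and
\begin{equation}
\tr(mm^T)\le2m_\tau^2+2m_b^2+m_s^2+m_d^2 .
\label{pert}
\end{equation}
This is proved in parts (a) and (b) of the Appendix. Part (c) shows that the
lepton mixing angles can also be reproduced. The up type and neutrino masses are
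fitted directly by $y^h$ and $\mu^\chi$.

The SM running values \cite{hz,ahs,hmm} satisfy (\ref{box}) from $10^9$ to
$10^{16}$~GeV, with room for corrections of several percent. Eq.~(\ref{pert})
keeps the entries of $y^k$ below $0.02$. No second Higgs doublet or
nonrenormalizable operator is needed. Finally,
$\det H^f=(\mu_f\det m/M_f)^2$ fixes the ratio of the heavy masses as
$M_e/M_d=3/R$. In terms of the parameters at $\Lambda=10^{12}$~GeV, the
vector-like lepton is about $1.3$ times as heavy as the vector-like quark.

\subsection{Corrections to $\bar\theta$}
The statements in this part are order-of-magnitude estimates. They rest on the
fact that a common rescaling of $y^S$, $y^\Sigma$ and $y^\Omega$ leaves $p$ and
$\tilde p$ unchanged. These couplings can be made small without affecting the
results above.

We take $v_S\sim v_\Sigma\sim v_\Omega\equiv v\ll\Lambda$. Loops of the fields
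with masses of order $\Lambda$ can feel the phase only through
$\langle S^\ast\Sigma\rangle$. Below $\Lambda$ the quark sector is of the BBP
type, whose corrections are known \cite{bbp,dd}. Together they give
\begin{equation}
|\delta\bar\theta|\sim\frac{v^2}{16\pi^2\Lambda^2}
+\frac{\lambda_py^2}{16\pi^2}+\frac{g^2y^2}{(16\pi^2)^2}
\end{equation}
or less, up to logarithms. Here $y$ is the size of $y^S$ and $y^\Sigma$, $g$ is a
gauge coupling, and $\lambda_p$ is a quartic coupling of $S$ or $\Sigma$ to
$\phi$ or $\Omega$. For $\Lambda\ge10^{12}$~GeV, $v\sim10^8$~GeV, $y\sim10^{-4}$
and $\lambda_p\le10^{-2}$, each term is below $10^{-10}$. The vector-like
fermions then have masses near 10~TeV. The remaining contributions do not vanish
with $y$. They arise at three loops, apart from terms which decouple above a few
TeV \cite{vv}. With (\ref{pert}) their size is at most about
$y_t^2(y^k)^4/(16\pi^2)^3<10^{-13}$.

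The symmetry $U(1)_F\times Z_2$ forbids the dangerous dimension five operators,
such as $S^\ast\bar f_L\tilde\phi F_R$ and $S^\ast\bar F_L\Sigma F_R$. If the
$Z_2$ is to be respected at the Planck scale, its $SU(4)$ anomaly should be
cancelled. This is done by a copy $F'_{L,R}$ of $F_{L,R}$ with $U(1)_F$ charge 2.
It has no renormalizable mixing with the other fermions, so the flavor analysis
is unchanged, and it can decay through $S^2\bar F'_Lk_R$. The dimension five
terms in the quark mass matrix then connect only primed with unprimed fields.
They do not change the determinant at first order. Planck scale effects on
$\bar\theta$ thus start at $v^2/M_{\rm pl}^2\sim10^{-21}$, multiplied by inverse
powers of the small Yukawa couplings.

\section{Summary}
We constructed a renormalizable Pati-Salam model in which one vector-like quartet
mixes with the ordinary fermions through a singlet and an adjoint scalar. The
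relative phase of their VEVs is the only source of $CP$ violation, and
$\bar\theta$ vanishes at tree level. We proved that the same mixing can give the
observed masses of all three generations together with the CKM matrix. Since
quarks and leptons share the same two flavor vectors, their $CP$ violation obeys
the sum rules (\ref{sum}). These confine the leptonic Dirac phase to within
$7^\circ$ to $14^\circ$ of $0$ or $\pi$, depending on the unification scale.

The model accommodates the flavor hierarchies but does not explain them, and the
hierarchy among the VEVs is tuned. The domain walls of the discrete symmetries
must be inflated away. The neutral fermion mass matrix is real, so the
leptogenesis scenario of \cite{sue} does not carry over. Baryogenesis and dark
matter remain open in this model.

\section*{Appendix}
\noindent
(a) Construction of the parameters\\
Fix the quark masses, $V$ and $\beta_a$. This fixes $K^d$ and $n$. We assume
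$N_d,N_s,N_b>0$. In each sector let $w_i=N_i/\sum_jN_j$, where the leptonic $N_i$
are defined by (\ref{sol}). The weights of the two sectors have the same mean
$\bar x=\sum_iw_ix_i$ and the same variance $t^2$. We impose three conditions, the
first of which is
\begin{equation}
{\rm (I)}\qquad w_e,~w_\mu,~w_\tau>0 .
\end{equation}

Since $(\im K^d)n=0$, the vector $K^dn$ is real. Choose a real orthonormal basis
with $e_3=n/|n|$ and $e_2$ along $(K^d-\bar x)e_3$. By (\ref{weight}), $K^d$ then
has the form
\begin{equation}
K^f=\begin{pmatrix}K^f_{11}&K^f_{12}&0\\ K^{f\ast}_{12}&K^f_{22}&t\\
0&t&\bar x\end{pmatrix},
\label{jac}
\end{equation}
with $|\im K^d_{12}|=|n|$. We obtain a matrix $K^e$ of the same form by the
standard construction of a Jacobi matrix. That is, we express
${\rm diag}(x_e,x_\mu,x_\tau)$ in the basis $e_3,e_2,e_1$ given by the
Gram-Schmidt method from the vectors $(\sqrt{w_i})$, $(x_i\sqrt{w_i})$ and
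$(x_i^2\sqrt{w_i})$.

In both sectors $e_1$ is orthogonal to $e_3$ and $K^fe_3$. Its squared components
in the eigenbasis are therefore $\tilde w_i\propto(x_j-x_k)^2/w_i$, with
$\sum_i\tilde w_i=1$. This gives
\begin{equation}
K^f_{11}=\sum_i\tilde w_ix_i,\qquad
|K^f_{12}|^2=\sum_{i<j}\tilde w_i\tilde w_j(x_i-x_j)^2 .
\label{dual}
\end{equation}
The phase of $K^e_{12}$ does not affect the spectrum. It can be chosen so that
$\im K^e_{12}=-\frac13\im K^d_{12}$, provided that
\begin{equation}
{\rm (II)}\qquad |K^e_{12}|\ge|n|/3 .
\end{equation}
Now (\ref{key}) holds, and $K^e-K^d$ vanishes outside its upper $2\times2$ block
$\Delta$. The last condition is
\begin{equation}
{\rm (III)}\qquad -\det\Delta\ge2|n|^2\left(\frac1R+\frac R3\right)^2 .
\end{equation}
We show that (I), (II) and (III) lead to a solution of (\ref{inv}).

We first find $m$. Let $\hat K^f$ be the upper $2\times2$ block of (\ref{jac})
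with $t^2/\bar x$ subtracted from its 22 entry, so that
$\det\hat K^f=\det K^f/\bar x$. Block inversion gives
\begin{equation}
H^f=OB^fO^T+\frac{e_3e_3^T}{\bar x},\qquad
B^f={\rm diag}(1,\kappa)\,(\hat K^f)^{-1}\,{\rm diag}(1,\kappa).
\end{equation}
Here $\kappa^2=1+t^2/\bar x^2$, and $O$ is the real $3\times2$ matrix with
orthonormal columns $e_1$ and $(e_2-te_3/\bar x)/\kappa$. The imaginary parts of
$B^d_{12}$ and $B^e_{12}$ have opposite signs, and their moduli are
$\gamma_d=\kappa\bar x|n|/\det K^d$ and $\gamma_e=\kappa\bar x|n|/(3\det K^e)$.
Let $C=\re(B^e-B^d)$. Using $\det K^d/\det K^e=R^2$ and (III), we have
\begin{equation}
-\det C=\frac{\kappa^2\bar x^2(-\det\Delta)}{\det K^d\det K^e}
-(\gamma_d+\gamma_e)^2\ge(\gamma_d+\gamma_e)^2 .
\end{equation}
After a real rotation, $C={\rm diag}(c_+,-c_-)$ with $c_\pm>0$ and
$c_+c_-\ge(\gamma_d+\gamma_e)^2$. In this frame set
$Z=\re B^d+{\rm diag}(\zeta,\gamma_d^2/\zeta)$ with $\zeta>c_+$. Then $Z-B^d$ is
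positive semidefinite of rank one. So is $Z-B^e$ if
\begin{equation}
(\zeta-c_+)(\gamma_d^2/\zeta+c_-)=\gamma_e^2 .
\end{equation}
The left-hand side vanishes at $\zeta=c_+$ and exceeds $\gamma_e^2$ at
$\zeta=2c_+$, so there is a solution in between. We define a real $m$ by
$mm^T=OZO^T+e_3e_3^T/\bar x$. Both matrices $mm^T-H^f$ are positive semidefinite
of rank one. Taking inverses, $K^f=G+\alpha_f\alpha_f^\dagger$ for some vectors
$\alpha_f$. Moreover, $\tr(mm^T)\le\tr H^d+2c_++c_-$. The relation
$OCO^T=\re(H^e-H^d)$ gives $c_+\le m_\tau^2$ and $c_-\le m_b^2$, which proves
(\ref{pert}).

We next find $p$, $\tilde p$ and $\rho$. Since
$\im(\alpha_f\alpha_f^\dagger)=\im K^f$ is nonzero and annihilates $e_3$, both
$\alpha_f$ lie in the 12 plane. With the Pauli matrix $\sigma_2$, let
$\omega_{ff'}=\alpha_f^\dagger\sigma_2\alpha_{f'}$. Then $|\omega_{dd}|=2|n|$ and
$\omega_{ee}=-\omega_{dd}/3$. Both $\det\omega$ and $\det\Delta$ equal
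$-|\det(\alpha_d,\alpha_e)|^2$. Since $(1/R+R/3)^2\ge4/3$, (III) implies
\begin{equation}
|\omega_{de}|^2=-\det\Delta-\frac43|n|^2\ge\frac43|n|^2>\frac19\omega_{dd}^2 .
\end{equation}
We can therefore choose the phase of $\alpha_e$ so that
$\re\omega_{de}=\omega_{dd}/3$. Then $\psi^\dagger\sigma_2\psi=0$ for both
$\psi=\alpha_d-\alpha_e$ and $\psi=\alpha_d+3\alpha_e$, which means that each is
real up to a phase. After a common rephasing of $\alpha_d$ and $\alpha_e$,
\begin{equation}
p=\frac34(\alpha_d-\alpha_e),\qquad
e^{i\rho}\tilde p=\frac14(\alpha_d+3\alpha_e)
\end{equation}
define real $p$, $\tilde p$ and $\rho$ which satisfy (\ref{inv}).

\vspace*{3mm}\noindent
(b) Verification of the conditions in the range (\ref{box})\\
Take $V$ in the standard parametrization with phase $\delta^q\in(-\pi,\pi)$, and
set $\beta_u=\beta$, $\beta_c=\beta_t=0$. Eq.~(\ref{wdef}) gives
\begin{eqnarray}
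&&|W_{db}|=c^q_{12}\sin2\theta^q_{13}\,|\sin(\beta-\delta^q)|,\qquad
|W_{sb}|=\tan\theta^q_{12}\,|W_{db}|,\nonumber\\
&&|W_{ds}|=s^q_{12}c^q_{12}
\left|(c^q_{13})^2e^{2i\beta}+(s^q_{13})^2e^{2i\delta^q}-1\right| .
\label{wq}
\end{eqnarray}
We use units with $x_\mu=1$. Then (\ref{box}) implies
\begin{equation}
10\le x_s\le30,\quad x_d\ge289x_s,\quad 4x_d\le x_e\le0.9025\,x_sx_d,\quad
x_b\le\frac1{64},\quad x_\tau\le\frac1{256}.
\end{equation}
The weight $w_s$ is continuous in $\beta$. It exceeds $0.99$ at $\beta=0$ and
vanishes at $\beta=\delta^q$. We fix $\beta$ so that $w_sx_s=1/4$. From
(\ref{wq}) we also have $0<w_d\le0.06\,w_sx_s^2/x_d^2$. Denoting averages over
the quark weights by a bar, we obtain
\begin{equation}
0.25\le\bar x\le0.266,\qquad
0.25\,x_s\le\overline{x^2}\le0.265\,x_s+0.0003 .
\end{equation}
It follows that
\begin{eqnarray}
A_e&\equiv&\overline{(x-1)(x-x_\tau)}=\overline{x^2}-\bar x+x_\tau(1-\bar x)
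\in[0.223\,x_s,~0.265\,x_s],\nonumber\\
A_\mu&\equiv&\frac{\overline{(x_e-x)(x-x_\tau)}}{x_e-x_\tau}
=\bar x-x_\tau-\frac{\overline{(x-x_\tau)^2}}{x_e-x_\tau}\in[0.245,~0.266].
\end{eqnarray}
By (\ref{sol}), the lepton weights are
\begin{equation}
w_e=\frac{A_e}{(x_e-1)(x_e-x_\tau)},\qquad
w_\mu=\frac{A_\mu(x_e-x_\tau)}{(x_e-1)(1-x_\tau)} .
\end{equation}
Thus $0<w_e<10^{-7}$, $0.245\le w_\mu\le0.268$ and $0.731\le w_\tau\le0.755$,
which proves (I). Next,
\begin{equation}
\frac{\tilde w_e}{\tilde w_\mu}=(1-x_\tau)\frac{A_\mu}{A_e}
\in\left[\frac{0.92}{x_s},\frac{1.20}{x_s}\right],\qquad
\frac{\tilde w_\tau}{\tilde w_\mu}
=\frac{w_\mu(x_e-1)^2}{w_\tau(x_e-x_\tau)^2}\in[0.32,~0.37],
\end{equation}
so that $0.6\le\tilde w_ex_s\le0.91$. Eq.~(\ref{dual}) then gives
\begin{equation}
K^e_{11}\le\tilde w_ex_e+1\le0.83\,x_d,\qquad
|K^e_{12}|^2\ge\tilde w_e(1-\tilde w_e)(x_e-1)^2\ge0.28\,x_d^2 .
\end{equation}
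On the other hand,
$|n|^2=N_s/(4w_s)\le x_sx_d^2|W_{db}|^2\le0.003\,x_d^2$. This proves (II).

For quarks, $\tilde w_s/\tilde w_d=\tan^2\theta^q_{12}\le0.06$ and
$\tilde w_b/\tilde w_d\le0.06\,w_s/w_b<0.002$. Hence $K^d_{11}\ge0.94\,x_d$ and
$\Delta_{11}\le-0.11\,x_d$, so $\Delta$ has an eigenvalue at or below this value.
By Weyl's inequality its other eigenvalue is at least $x_e-x_d\ge3x_d$.
Therefore $-\det\Delta\ge0.33\,x_d^2\ge110|n|^2$. The right-hand side of (III) is
below $10|n|^2$ for $1\le R\le6$, which completes the proof.

\vspace*{3mm}\noindent
(c) Lepton mixing angles\\
The real frame $o_a$ is free. For each charged lepton, choose the phase of
$z_i=z_i'+iz_i''$ so that the real vectors $z_i'$ and $z_i''$ are orthogonal and
$|z_i''|\le|z_i'|$. Then $1-|W_{ii}|^2=4|z_i'|^2|z_i''|^2$. Unitarity gives
$1-|W_{\mu\mu}|^2\le\varepsilon_e^2+\varepsilon_\tau^2$. For the values in
Table 1 we thus have $|z_e''|<0.015$ and $|z''_{\mu,\tau}|<0.07$.

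Take $z_e'$ as the polar axis. The real unit vectors $o_3$ with
$|z_e^\dagger o_3|=s_{13}$ and $z_e'\cdot o_3>0$ form a closed curve around this
axis, within $10^\circ$ of the equator. For $i=\mu,\tau$ we have
$|z_e'\cdot z_i'|=|z_e''\cdot z_i''|<0.002$, so the curve crosses the plane
orthogonal to $z_i'$. At that point $|U_{i3}|<0.07$. By continuity, every
$\theta_{23}$ in (\ref{angles}) occurs on the curve. We then rotate $o_1$ and
$o_2$ about $o_3$. This passes through positions where $o_1$ or $o_2$ is
orthogonal to $z_e'$, so that $|U_{e1}|$ or $|U_{e2}|$ is below $0.015$. Hence
every $\theta_{12}$ in (\ref{angles}) occurs as well.

\vspace*{3mm}\noindent
(d) An example with a nonzero Dirac phase\\
As rounded values for $\Lambda=10^{12}$~GeV, we take
$(m_d,m_s,m_b)=(1.24,\,24.8,\,1190)$~MeV,
$(m_e,m_\mu,m_\tau)=(0.484,\,102,\,1730)$~MeV, $s^q_{12}=0.225$,
$s^q_{13}=0.0042$ and $\delta^q=65^\circ$. For $\beta=\pi/2$, eqs.~(\ref{wq}) and
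(\ref{sol}) give positive weights and
\begin{equation}
|W_{e\mu}|=0.022,\qquad |W_{e\tau}|=0.0016,\qquad |W_{\mu\tau}|=0.0026 .
\label{ex}
\end{equation}
In the units of (b) we find $|n|\simeq|K^d_{12}|\simeq1.48\times10^3$,
$|K^e_{12}|\simeq1.95\times10^4$, $\Delta_{11}\simeq5.1\times10^3$ and
$\Delta_{22}\simeq3.25\times10^4$. Thus $-\det\Delta>70|n|^2$ with $R=2.3$, and
(II) and (III) hold.

Suppose that $\sin\delta=0$. Then $Q=U_{\rm PDG}$ is real. Let
$\pi_i=Q_{i1}Q_{i2}Q_{i3}$. Orthogonality of the columns of $Q$ gives, for each
$a$,
\begin{equation}
\pi_eQ_{\mu a}Q_{\tau a}+\pi_\mu Q_{ea}Q_{\tau a}+\pi_\tau Q_{ea}Q_{\mu a}=0 .
\end{equation}
Multiplying by the squared phases in (\ref{pmns}) and summing over $a$, we obtain
$|\pi_\tau W_{e\mu}|\le|\pi_\mu W_{e\tau}|+|\pi_eW_{\mu\tau}|$. In the ranges
(\ref{angles}), $|\pi_\tau|>0.09$ and $|\pi_{e,\mu}|<0.2$. The values (\ref{ex})
violate the inequality, so $\sin\delta\ne0$ in this example.

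\end{document}
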